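# A short proof that polar codes with higher-order memory achieve capacity, and their exact exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afşer and Deliç introduced polar codes whose lengths satisfy $N_n=N_{n-1}+N_{n-m}$. Their main result is that these codes achieve the symmetric capacity with block error probability $O(2^{-N^\beta})$. We prove polarization with one telescoping sum, and then obtain the error bound from the law of large numbers. The argument also determines the exact exponent. For every $m\ge2$, it is strictly larger than the exponent stated in their abstract. It is strictly smaller than the different exponent stated in their Theorem 3, which we show to be incorrect.

## 1. Introduction

### The codes

Fix $m\ge1$. Put $N_n=1$ for $1-m\le n\le0$, and $N_n=N_{n-1}+N_{n-m}$ for $n\ge1$. Let $\phi\in(1,2]$ be the unique solution of $\phi^{-1}+\phi^{-m}=1$, that is, of $\phi^m-\phi^{m-1}-1=0$. By induction,

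$$\phi^n\le N_n\le\phi^{n+m-1}\qquad(n\ge1-m).\tag{1}$$

At level $n\ge1$, call an index $j\le N_{n-m}$ *paired*, and call $j^*=j+N_{n-1}$ its *child* at that level. The indices $N_{n-m}<j\le N_{n-1}$ are *unpaired*.

The binary encoding matrices of [1] are $G_n=[1]$ for $n\le0$, and

$$uG_n=(vG_{n-1},\,v'G_{n-m}),\qquad v_j=u_j\ \ (j\le N_{n-1}),\qquad v'_j=u_j\oplus u_{j^*}\ \ (j\le N_{n-m}).\tag{2}$$

The decoding order $\prec$ at level $n$ is obtained from the order at level $n-1$ by inserting each child $j^*$ immediately before $j$. This is the bit-reversed order of [1], which sorts lexicographically after extending the label of $j$ by $0$ for $j^*$ and by $1$ for $j$.

Let $W$ be any binary-input discrete memoryless channel. Write $I(W)$ for its symmetric capacity and $Z(W)=\sum_y\sqrt{W(y|0)W(y|1)}$ for its Bhattacharyya parameter. Take $u$ uniform, send $uG_n$ over $N_n$ copies of $W$, and call the output $y$. The *bit-channel* $W_n^j$ has input $u_j$ and output $(y,(u_i)_{i\prec j})$. Put $I_n^j=I(W_n^j)$ and $Z_n^j=Z(W_n^j)$.

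A code is specified by an information set $\mathcal A\subseteq\{1,\dots,N_n\}$ and by frozen values for the other bits. Its rate is $|\mathcal A|/N_n$. We write $P_e$ for its block error probability with a uniform message.

### Previous results

Define

$$p^-=\frac{\phi-1}{1+m(\phi-1)},\qquad p^+=\frac1{1+m(\phi-1)}.$$

For $m=1$ these are Arıkan's codes [2]. Their exponent $p^-=p^+=1/2$ is due to Arıkan and Telatar [3]. Alsan and Telatar [4] simplified the proof of polarization in that case, and Tal [5] simplified the proof of its rate.

For general $m$, the main result of Afşer and Deliç, as stated in the abstract of [1], has two parts:

- The codes achieve $I(W)$. This rests on their polarization theorem, Theorem 1.
- $P_e=O(2^{-N^\beta})$ is achievable for $\beta<p^-$.

Their Theorem 3 asserts the larger range $\beta<p^+$, and they leave a converse open. Their proofs use a cutoff-rate inequality, a decimated sequence of means, a description of the admissible state vectors, the complex roots of the characteristic polynomial, the method of types with an entropy maximization, and a worst-case ordering lemma.

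I know of no independent proof for $m\ge2$. All references to [1] are to the arXiv version; I have not compared the journal text.

### Results

**Theorem A (Theorem 1 of [1]).** For every $m$, $W$ and $\delta\in(0,1)$, the fraction of indices $j\le N_n$ with $I_n^j>1-\delta$ tends to $I(W)$, and the fraction with $I_n^j<\delta$ tends to $1-I(W)$.

Let $K$ be the geometric random variable with

$$\Pr(K\ge k)=\phi^{-k},\qquad\text{so that}\qquad\Pr(K=k)=\phi^{-(m+k)}\quad(k\ge0).$$

Define

$$d_k=N_{k+1-m},\qquad \beta_m=\frac{\mathbb E\log_\phi d_K}{m+\mathbb EK}.$$

**Theorem B.** Let $0<\beta<\beta_m$. The fraction of indices with $Z_n^j\le2^{-N_n^\beta}$ tends to $I(W)$. For every $R<I(W)$, there are codes of rate at least $R$ with $P_e=O(2^{-N_n^\beta})$ under successive cancellation decoding. Moreover, $\beta_1=1/2$, and

$$p^-<\beta_m<p^+\qquad(m\ge2).$$

**Theorem C.** Let $Z(W)>0$ and $\beta>\beta_m$. The fraction of indices with $Z_n^j\le2^{-N_n^\beta}$ tends to $0$. For every $R>0$ and all large $n$, every code of rate at least $R$ built from $G_n$ has $P_e\ge2^{-N_n^\beta}$ under every decoder.

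For $m=2$, the values are $p^-\approx0.276$, $\beta_2\approx0.315$ and $p^+\approx0.447$.

Theorems A and B prove both parts of the main result for all $m$ and $W$, with a better exponent when $m\ge2$. We do not prove the range $\beta<p^+$ for $m\ge2$, because Theorem C shows that it is false. Section 6 gives a separate elementary counterexample.

### What is new

The new contributions are the short proofs, the exponent $\beta_m$, and the converse. The simplification comes from **following a fixed index $j$ as the level grows**. This shows that the two channels being combined are always comparable, which gives Theorem A. It also shows that $-\log Z_n^j$ obeys the same recursion as the block length, which gives Theorem B.

None of the tools of [1] listed above is needed, nor is martingale convergence. The idea of a bounded quadratic potential comes from [4]. The idea of absorbing a constant factor once $Z$ tends to zero comes from [5]. The formula for $\beta_m$ is analogous to the partial-distance formula of [6].

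We use no result of [1]. Apart from textbook facts, the only result we quote is [2, Proposition 1]: for every binary-input channel $V$,

$$\log_2\frac2{1+Z(V)}\le I(V)\le\sqrt{1-Z(V)^2}.\tag{3}$$

## 2. The one-step relations

The following relations are standard. We include a proof to keep the paper self-contained. We will twice use the identity

$$(x+y-xy)^2+(xy)^2=x^2+y^2+2xy(1-x)(1-y).\tag{4}$$

**Lemma.** Let $n\ge1$. If $j$ is unpaired, then $I_n^j=I_{n-1}^j$ and $Z_n^j=Z_{n-1}^j$. If $j$ is paired, and $a=Z_{n-m}^j$ and $b=Z_{n-1}^j$, then

$$I_n^j+I_n^{j^*}=I_{n-1}^j+I_{n-m}^j,\qquad Z_n^j=ab,\qquad \max(a,b)\le Z_n^{j^*}\le a+b-ab.$$

*Proof.* In (2), the vectors $v$ and $v'$ are independent and uniform, and they use disjoint copies of $W$. Consider the bits preceding the pair $(j^*,j)$, or preceding $j$ if it is unpaired. Knowing them is equivalent to knowing $(v_i)_{i\prec j}$ and $(v'_i)_{i\prec j}$. Also, the orders at earlier levels are restrictions of $\prec$.

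Hence the first block gives an observation of $v_j=u_j$ through $W_{n-1}^j$. If $j$ is unpaired, the second block is independent noise. If $j$ is paired, it gives an independent observation of $v'_j=u_j\oplus u_{j^*}$ through $W_{n-m}^j$. The identity for $I$ is now the chain rule.

Write $f_x=W_{n-m}^j(s|x)$ and $g_x=W_{n-1}^j(s'|x)$. Summing over the outputs $s,s'$ gives

$$Z_n^j=\sum\sqrt{f_0f_1g_0g_1}=ab,\qquad Z_n^{j^*}=\tfrac12\sum\sqrt{(f_0g_0+f_1g_1)(f_1g_0+f_0g_1)}.$$

The last radicand equals $f_0f_1(g_0+g_1)^2+g_0g_1(f_0+f_1)^2-4f_0f_1g_0g_1$. Draw $s,s'$ independently with probabilities $(f_0+f_1)/2$ and $(g_0+g_1)/2$, and put

$$A=\frac{2\sqrt{f_0f_1}}{f_0+f_1},\qquad B=\frac{2\sqrt{g_0g_1}}{g_0+g_1}.$$

Then $A,B\in[0,1]$ are independent with means $a,b$, and $Z_n^{j^*}=\mathbb E\sqrt{A^2+B^2-A^2B^2}$. The square root is at least $\max(A,B)$. By (4), it is at most $A+B-AB$. ∎

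## 3. Proof of Theorem A

Fix an index $j$. Each level $n$ either leaves its Bhattacharyya parameter unchanged or multiplies it by the earlier value $Z_{n-m}^j$. So $Z_n^j$ is nonincreasing in $n$, and each factor used at levels $r+1,\dots,r+m$ is at least $Z_r^j$. Thus

$$(Z_r^j)^{k+1}\le Z_{r+k}^j\le Z_r^j\qquad(j\le N_r,\ \ 0\le k\le m).\tag{5}$$

Fix $\eta\in(0,1/2)$ and put

$$Q_n=\sum_{j\le N_n}(1-Z_n^j)^2,\qquad U_n(\eta)=\#\{j\le N_n:\ \eta\le Z_n^j\le1-\eta\}.$$

By the Lemma and (4), a pair $j,j^*$ contributes to $Q_n$ at least

$$(1-ab)^2+(1-a)^2(1-b)^2=(1-a)^2+(1-b)^2+2ab(1-a)(1-b).$$

By (5), $a^m\le b\le a$. So the last term is at least $2\eta^{m+3}$ whenever $\eta\le a\le1-\eta$. Summing over all indices gives

$$Q_n\ge Q_{n-1}+Q_{n-m}+2\eta^{m+3}U_{n-m}(\eta).$$

The sequence $q_n=\phi^{-n}Q_n$ is bounded, by (1). Since $\phi^{-1}+\phi^{-m}=1$,

$$2\eta^{m+3}\phi^{-n}U_{n-m}(\eta)\le\phi^{-1}(q_n-q_{n-1})+\phi^{-m}(q_n-q_{n-m}).$$

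The right side telescopes, so

$$\sum_n\phi^{-n}U_n(\eta)<\infty.\tag{6}$$

In particular, $U_n(\eta)=o(N_n)$ for every $\eta$. By (3), it follows that

$$\frac1{N_n}\sum_j\Big|I_n^j-\mathbf 1\{Z_n^j\le\tfrac12\}\Big|\longrightarrow0.$$

The Lemma and induction give $\sum_jI_n^j=N_nI(W)$. Therefore

$$\frac1{N_n}\#\{j:Z_n^j\le\tfrac12\}\longrightarrow I(W).\tag{7}$$

The last two limits prove Theorem A. ∎

## 4. Proof of Theorem B

If $Z(W)=0$, every $Z_n^j$ is zero and Steps 1–4 are unnecessary. So assume $Z(W)>0$, in which case every $Z_n^j$ is positive.

**Step 1: the family tree.** Say that $j$ is *born* at level $\tau(j)=\min\{n\ge1-m:j\le N_n\}$. It is paired, and has one child, at each level $\tau(j)+m+k$ with $k\ge0$. Every $j>1$ has exactly one parent.

Let $z_j=Z_{\tau(j)}^j$. We have $d_0=\dots=d_{m-1}=1$ and $d_k=d_{k-1}+d_{k-m}$, so the Lemma gives

$$Z_{\tau(j)+k}^j=z_j^{d_k}\qquad(k\ge0).$$

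For the child $c$ of $j$ born at level $\tau(j)+m+k$, the Lemma applies with $b\le a=z_j^{d_k}$. Hence

$$z_j^{d_k}\le z_c\le2z_j^{d_k}.\tag{8}$$

**Step 2: a random line of descent.** Let $K_1,K_2,\dots$ be independent copies of $K$. Start with $j_0=1$ and $T_0=1-m$. Put $T_t=T_{t-1}+m+K_t$, and let $j_t$ be the child of $j_{t-1}$ born at level $T_t$. Define $t(n)$ by $T_{t(n)}\le n<T_{t(n)+1}$, and put $J_n=j_{t(n)}$.

Let $j\le N_n$. A gap $m+k$ has probability $\phi^{-(m+k)}$, so the line visits $j$ with probability $\phi^{-(\tau(j)+m-1)}$. Given this, it is still at $j$ at level $n$ with probability $\Pr(K\ge n-\tau(j)-m+1)$. Multiplying, we get $\Pr(J_n=j)=\phi^{-\max(n,\,\tau(j)+m-1)}$. Thus $J_n$ is uniform up to a constant factor:

$$\phi^{-(n+m-1)}\le\Pr(J_n=j)\le\phi^{-n}\qquad(j\le N_n).\tag{9}$$

Since $0\le\log_\phi d_K\le K$ by (1), the strong law of large numbers applies. Almost surely,

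$$\frac{t(n)}n\to\frac1{m+\mathbb EK},\qquad\frac{T_{t(n)}}n\to1,\qquad\frac1n\sum_{s\le t(n)}\log_\phi d_{K_s}\to\beta_m.\tag{10}$$

**Step 3: convergence along the line.** Put $\zeta_n=Z_n^{J_n}$. By (6), (9) and the Borel–Cantelli lemma, $\min(\zeta_n,1-\zeta_n)\to0$ almost surely.

Also $\zeta_{n+1}\ge\zeta_n^2$. This follows from (5) if the index stays the same, and from the Lemma if it passes to a child. So $\zeta_n$ cannot jump from near $1$ to near $0$. Hence, almost surely, $\zeta_n\to0$ or $\zeta_n\to1$.

**Step 4: the speed.** Suppose $\zeta_n\to0$. Then $L_t=-\log_2z_{j_t}$ tends to infinity. By (8),

$$L_t\ge d_{K_t}L_{t-1}-1\ge d_{K_t}L_{t-1}\,(1-1/L_{t-1})$$

for large $t$. Taking logarithms and summing gives

$$\log_\phi L_t\ge\sum_{s\le t}\log_\phi d_{K_s}-o(t).$$

Since $\zeta_n\le z_{j_{t(n)}}$, (10) yields $-\log_2\zeta_n\ge\phi^{\beta_mn-o(n)}$. This exceeds $N_n^\beta$ for large $n$.

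Whichever limit occurs, then, $\zeta_n$ almost surely lies outside $(2^{-N_n^\beta},\tfrac12]$ for all large $n$. So the probability that it lies in this interval tends to zero. By (9), only $o(N_n)$ of the values $Z_n^j$ lie there. Together with (7), this proves the first assertion of the theorem.

**Step 5: block error.** Choose $\beta<\beta'<\beta_m$. For large $n$, there is a set $\mathcal A$ of $\lceil RN_n\rceil$ indices with $Z_n^j\le2^{-N_n^{\beta'}}$.

The optimal decision on a channel $V$ with uniform input errs with probability

$$e(V)=\tfrac12\sum_y\min_xV(y|x)\le Z(V).$$

The first error of successive cancellation is made with all earlier bits correct. So, averaged over uniform frozen values,

$$P_e\le\sum_{j\in\mathcal A}e(W_n^j)\le N_n2^{-N_n^{\beta'}}=O(2^{-N_n^\beta}).$$

Some choice of frozen values does at least as well as the average.

**Step 6: comparison with $p^\pm$.** Since $\mathbb EK=1/(\phi-1)$,

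$$p^-=\frac1{m+\mathbb EK},\qquad p^+=\frac{\mathbb EK}{m+\mathbb EK}.$$

By (1), $\max(0,k+1-m)\le\log_\phi d_k\le k$. Moreover,

$$\mathbb E\max(0,K+1-m)=\sum_{i\ge m}\phi^{-i}=1.$$

Hence $p^-\le\beta_m\le p^+$. For $m=1$, both ends equal $1/2$. For $m\ge2$, both inequalities are strict, because $d_m=2>\phi$ and $d_1=1<\phi$. ∎

This completes the proof of the main result. The remaining sections show that the exponent cannot be improved.

*Remark.* The typicality theorem [1, Theorem 2] also follows. The state vector of $J_n$ has a "$-$" at levels $T_1,\dots,T_{t(n)}$, each followed by $m-1$ stars (truncated at level $n$), and a "$+$" elsewhere. By (9) and (10), all but $o(N_n)$ state vectors have frequencies close to $p^-$, $(m-1)p^-$ and $p^+$, respectively.

## 5. Proof of Theorem C

We use the usual minimum-distance argument, as in [7] for $m=1$. Let $w_n^j$ be the Hamming weight of row $j$ of $G_n$. By (2), the weight of an unpaired row is unchanged, while for paired $j$,

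$$w_n^j=w_{n-1}^j+w_{n-m}^j,\qquad w_n^{j^*}=w_{n-m}^j.\tag{11}$$

Comparing with the Lemma, induction gives

$$Z_n^j\ge Z(W)^{w_n^j}.\tag{12}$$

As in Step 1, (11) gives $w_{\tau(j)+k}^j=d_k\,w_{\tau(j)}^j$. The child born at level $\tau(j)+m+k$ starts with this same weight. So, with $t=t(n)$,

$$w_n^{J_n}=d_{K_1}\cdots d_{K_t}\,d_{n-T_t}.$$

The last factor lies between $1$ and $\phi^{n-T_t}$. By (10), $w_n^{J_n}=\phi^{\beta_mn+o(n)}$ almost surely.

Choose $\beta_m<\beta'<\beta$. By (9), all but $o(N_n)$ rows have weight at most $N_n^{\beta'}$. With (12), this proves the first assertion.

For large $n$, every information set of size at least $RN_n$ contains a row $j$ of weight $w\le N_n^{\beta'}$. Reveal every bit except $u_j$ to the decoder. It must still distinguish two equally likely codewords at distance $w$. These define a binary-input channel $V$ with $Z(V)=Z(W)^w$. By Cauchy–Schwarz,

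$$Z(V)^2\le\Big(\sum_y\min_xV(y|x)\Big)\Big(\sum_y\max_xV(y|x)\Big)\le4e(V).$$

Therefore $P_e\ge\frac14Z(W)^{2N_n^{\beta'}}\ge2^{-N_n^\beta}$ for large $n$. ∎

## 6. A direct counterexample to the exponent $p^+$

Theorem 3 of [1] states that, for every $\epsilon\in(0,1)$, there is an $n$ such that, for $\beta<p^+$, at least a fraction $I(W)-\epsilon$ of the indices satisfy $Z_n^j\le2^{-\phi^{n\beta}}$. Theorem C refutes its asymptotic form for every $m\ge2$. The following example refutes the literal statement too. It uses only (1), (11) and (12).

Take $m=2$, so that $\phi=(1+\sqrt5)/2$, and take $\beta=4/9<1/\sqrt5=p^+$. By (11), the number $S_n$ of ones in $G_n$ satisfies $S_n=S_{n-1}+2S_{n-2}$, with $S_{-1}=S_0=1$. Hence $S_n\le2^{n+1}$.

Since $\phi^{13}=233\phi+144>512$, we have $\rho:=2\phi^{-13/9}<1$. Choose $n_0$ with $\rho^{n_0}\le1/8$. Then choose $z\in[1/2,1)$ with $z^{N_{n_0}}>1/2$. Let $W$ be the erasure channel with erasure probability $z$. Thus $Z(W)=z$ and $\log_2(1/z)\le2(1-z)=2I(W)$.

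For $0\le n\le n_0$, (12) gives $Z_n^j>1/2$, so no index qualifies. For $n>n_0$, a qualifying index must have $w_n^j\log_2(1/z)\ge\phi^{4n/9}$. By Markov's inequality, the fraction of such indices is at most

$$\frac{S_n\log_2(1/z)}{N_n\,\phi^{4n/9}}\le4I(W)\rho^n\le\frac{I(W)}2.$$

So the statement fails at every $n$ for $\epsilon=I(W)/4$.

The error lies in the proof of [1, Lemma 5]. It takes the worst ordering to be the one with all "$+$" steps last, where each step multiplies $-\log Z$ by about $\phi$. By (8), however, a run of $k$ such steps followed by a "$-$" multiplies $-\log Z$ by at most $d_k$. Runs of length $k<m$ therefore gain nothing.
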